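\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ricci}{\mathrm{Ric}}

\title[Ricci solitons from the quaternionic Hopf fibration]{A short construction of Chi's Ricci solitons from the quaternionic Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chi's theorem that $\mathbb{H}^{m+1}$ and $\mathbb{HP}^{m+1}\backslash\{*\}$ each carry a 3-parameter family of complete steady and expanding Ricci solitons of cohomogeneity one, and we determine the asymptotics of every member. The main observation is that the difference of two metric coefficients is monotone. This fact gives completeness, and it also decides which Einstein metric appears at infinity. The argument applies to $\mathbb{O}^2$ as well.
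\end{abstract}

\maketitle

\section{Introduction}
A \emph{gradient Ricci soliton} is a Riemannian manifold $(M,g)$ with a potential function $f$ such that
\begin{equation}\label{eqn_RS}
\ricci+\nabla^2f+\frac{\epsilon}{2}g=0
\end{equation}
for a constant $\epsilon$. It is \emph{steady} if $\epsilon=0$ and \emph{expanding} if $\epsilon>0$. For metrics of cohomogeneity one, \eqref{eqn_RS} is a system of ODEs. Solutions near a singular orbit are provided by \cite{EW00,Buz11}, and the difficulty lies in following them to infinity.

The first complete examples with spherical orbits include those of Bryant \cite{Bry} and Cao \cite{Cao96,Cao97}. Wink \cite{Win17} constructed solitons whose orbits are Hopf fibrations with round fibers. Building on his work on Einstein metrics \cite{Chi21}, Chi \cite{Chi24} allowed the fibers of the quaternionic Hopf fibration to be squashed. The purpose of this paper is to give a simpler proof of his main theorems.

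Let $m\geq1$ and $n=4m+3$. Write the round metric on $\mathbb{S}^n\subset\mathbb{H}^{m+1}$ as $Q_1+Q_2+Q_3$. At a point $p$, the three terms are its restrictions to the span of $p\mathbf{i}$, the span of $p\mathbf{j},p\mathbf{k}$, and their orthogonal complement. We consider the $Sp(m+1)U(1)$-invariant metrics
\begin{equation}\label{eqn_metric}
g=dt^2+a(t)^2Q_1+b(t)^2Q_2+c(t)^2Q_3.
\end{equation}
Recall from \cite{Zil82} that $Q_1+Q_2+(2m+3)Q_3$ is the Jensen Einstein metric on $\mathbb{S}^n$. On $\mathbb{CP}^{2m+1}$, the Fubini--Study metric is $Q_2+Q_3$, and $Q_2+(m+1)Q_3$ is the homogeneous non-K\"ahler Einstein metric.

\begin{definition}\label{def_asymptotics}
The metric \eqref{eqn_metric} is
\begin{enumerate}
\item \emph{asymptotically paraboloidal} (AP) if $a^2/t$, $b^2/t$, $c^2/t$ have finite positive limits as $t\to\infty$. Its \emph{base} is $\mathbb{S}^n$ with the metric $\lim t^{-1}(a^2Q_1+b^2Q_2+c^2Q_3)$;
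\item \emph{asymptotically cigar-paraboloidal} (ACP) if $a$, $b^2/t$, $c^2/t$ have finite positive limits. Its \emph{base} is $\mathbb{CP}^{2m+1}$ with the metric $\lim t^{-1}(b^2Q_2+c^2Q_3)$;
\item \emph{asymptotically conical} (AC) if $a/t$, $b/t$, $c/t$ have finite positive limits.
\end{enumerate}
Bases are named up to scale.
\end{definition}

We prove the following two theorems of \cite{Chi24}.

\begin{theorem}\label{thm_1}
The manifold $\mathbb{HP}^{m+1}\backslash\{*\}$ carries complete $Sp(m+1)U(1)$-invariant non-Einstein Ricci solitons $\zeta(s)$, depending continuously on $s=(s_1,s_2,s_3,s_4)\in\mathbb{S}^3$ with $s_1,s_4>0$ and $s_2,s_3\geq0$, with the following properties.
\begin{enumerate}
\item If $s_3=0$, then $\zeta(s)$ is steady. It is AP over the Jensen sphere when $s_2=0$, and ACP over the non-K\"ahler $\mathbb{CP}^{2m+1}$ when $s_2>0$.
\item If $s_3>0$, then $\zeta(s)$ is expanding and AC.
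\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_2}
The manifold $\mathbb{H}^{m+1}$ carries complete $Sp(m+1)U(1)$-invariant non-Einstein Ricci solitons $\gamma(s)$, depending continuously on $s\in\mathbb{S}^3$ with $s_1,s_2,s_3\geq0$ and $s_4>0$, with the following properties.
\begin{enumerate}
\item If $s_3=0$, then $\gamma(s)$ is steady. When $s_2=0$ it is AP, over the round sphere if $s_1=0$ and over the Jensen sphere if $s_1>0$. When $s_2>0$ it is ACP, over the Fubini--Study $\mathbb{CP}^{2m+1}$ if $s_1=0$ and over the non-K\"ahler $\mathbb{CP}^{2m+1}$ if $s_1>0$.
\item If $s_3>0$, then $\gamma(s)$ is expanding and AC.
\end{enumerate}
\end{theorem}

The parameters are the initial data in Proposition \ref{prop_local}. They differ from those of \cite{Chi24} by a positive factor in each coordinate, so the families and their subdivisions are the same. The steady cases are collected in Table \ref{tab_steady}.

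\begin{table}[H]
\centering
\begin{tabular}{l c c l l}
Soliton & $\lim a^2/b^2$ & $\lim b^2/c^2$ & Asymptotic & Base\\
\hline\hline
$\gamma$, $s_1=s_2=0$ & $1$ & $1$ & AP & round $\mathbb{S}^n$\\
$\gamma$, $s_1=0<s_2$ & $0$ & $1$ & ACP & Fubini--Study $\mathbb{CP}^{2m+1}$\\
$\gamma,\zeta$, $s_2=0<s_1$ & $1$ & $1/(2m+3)$ & AP & Jensen $\mathbb{S}^n$\\
$\gamma,\zeta$, $s_1,s_2>0$ & $0$ & $1/(m+1)$ & ACP & non-K\"ahler $\mathbb{CP}^{2m+1}$\\
\hline
\end{tabular}
\caption{The steady solitons.}\label{tab_steady}
\end{table}

\begin{remark}\label{rem_conventions}
Two conventions need comment. First, \cite{Chi24} words AP and ACP in terms of Gromov--Hausdorff blow-downs. The blow-down of a paraboloid is only a half-line, and what is established there is the finer behavior in Definition \ref{def_asymptotics}. It makes $g$ bi-Lipschitz to its model, with constant tending to $1$ at infinity.

Second, ``non-Einstein'' means that $f$ is not constant. The metric itself then fails to be Einstein, with a single exception. Indeed, if $g$ is Einstein, then $\nabla^2f=\ddot f(0)g\neq0$, which forces $\dot a/a=\dot b/b=\dot c/c=1/t$. This happens only for the flat Gaussian expander, which is $\gamma(0,0,s_3,s_4)$ with $2s_4=(n+1)s_3$.
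\end{remark}

The proof in \cite{Chi24} passes to a polynomial vector field in seven variables and traps its trajectories in a compact invariant set. For the steady asymptotics it uses B\"ohm's functional when $\lim a/b>0$, a second trapping region to control oscillations when $\lim a/b=0$, and a further estimate to exclude $b/c\to1$. We stay in the arclength variable and prove instead that
\[
c^2-b^2\ \text{ is positive and increasing, unless } b\equiv c.
\]
Completeness follows at once, and the same fact excludes $b/c\to1$. One application of l'H\^opital's rule then supplies the growth rates, for steady and expanding solitons alike. Apart from the form of the equations, the only result we quote is a classical local existence theorem for singular ODEs.

Several ingredients are known. Maximum principles for ratios of metric coefficients were used by Appleton \cite{App17}, and recently by Deng and Wang \cite{DW26}. The concavity of $f$ is from \cite{BDGW1,BDGW2}. Proposition \ref{prop_normal} is the Bianchi identity argument of \cite{DW11}, and Lemma \ref{lem_lhopital} is a weighted form of \cite[Lemma 3.8]{DW09}, a version of which also appears in \cite{Chi24}. We include their proofs.

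The method also recovers the non-Einstein solitons on $\mathbb{O}^2$ from \cite{Chi24}. We do not treat the further results of that paper on Einstein metrics ($s_4=0$) and on sectional curvature.

\begin{theorem}\label{thm_3}
The manifold $\mathbb{O}^2$ carries complete $\mathrm{Spin}(9)$-invariant non-Einstein Ricci solitons depending continuously on $(s_1,s_3,s_4)\in\mathbb{S}^2$ with $s_1,s_3\geq0$ and $s_4>0$. They are expanding and AC if $s_3>0$. They are steady and AP if $s_3=0$, over the round $\mathbb{S}^{15}$ when $s_1=0$ and over the Bourguignon--Karcher $\mathbb{S}^{15}$ when $s_1>0$.
\end{theorem}

Section \ref{sec_equation} sets up the equations and solves them near the singular orbit. Section \ref{sec_existence} proves completeness, and Section \ref{sec_asymptotics} finds the asymptotics. Section \ref{sec_octonion} lists the changes needed for $\mathbb{O}^2$.

\section{The cohomogeneity one system}\label{sec_equation}
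Write $(a_1,a_2,a_3)=(a,b,c)$ and $(d_1,d_2,d_3)=(1,2,4m)$. For $f=f(t)$, put
\[
L_i=\frac{\dot a_i}{a_i},\qquad |L|^2=\sum d_iL_i^2,\qquad \rho=e^{-f}ab^2c^{4m},\qquad \xi=\frac{\dot\rho}{\rho}=\sum d_iL_i-\dot f.
\]
On functions of $t$, the drift Laplacian is
\[
\Delta_f\phi=\ddot\phi+\xi\dot\phi=\rho^{-1}\frac{d}{dt}(\rho\dot\phi).
\]
Let $x=a^2/b^2$ and $y=b^2/c^2$. By \cite{Zil82}, the Ricci eigenvalues of an orbit are $r_i=q_i/a_i^2$, where
\begin{equation}\label{eqn_q}
q_1=x^2(2+4my^2),\qquad q_2=4-2x+4my^2,\qquad q_3=4m+8-2xy-4y.
\end{equation}
Its scalar curvature $R=\sum d_ir_i$ satisfies $\dot R=-2\sum d_ir_iL_i$. We use three factorizations:
\begin{align}
xq_2-q_1=a^2(r_2-r_1)&=4x(1-x)(1+my^2),\label{eqn_A}\\
q_2-yq_3=b^2(r_2-r_3)&=(1-y)\big(4-2x-(4m+4+2x)y\big),\label{eqn_B}\\
q_3-q_2&=(1-y)\big(4+2x+4m(1+y)\big).\label{eqn_C}
\end{align}

The three summands of the isotropy representation are inequivalent, so the mixed part of \eqref{eqn_RS} vanishes. The tangential and normal parts are (see \cite{DW11})
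\begin{align}
\Delta_f\log a_i=\dot L_i+\xi L_i&=r_i+\frac{\epsilon}{2},\label{eqn_tangential}\\
\dot\xi&=\frac{\epsilon}{2}-|L|^2.\label{eqn_normal}
\end{align}
We set $\epsilon=s_3$ and solve \eqref{eqn_tangential} together with Hamilton's conservation law
\begin{equation}\label{eqn_potential}
\Delta_ff=\epsilon f-s_4.
\end{equation}
Equation \eqref{eqn_normal} will be a consequence. The local solutions come from the following theorem of Malgrange \cite{Mal74}, in the form stated in \cite[Theorem 4.7]{FH17}.

\begin{theorem}\label{thm_singular}
Let $F(Y)$ and $G(\tau,Y)$ be smooth $\mathbb{R}^N$-valued functions near $Y=Y_0$, $\tau=0$. Suppose that $F(Y_0)=0$ and that no positive integer is an eigenvalue of $dF(Y_0)$. Then $\tau\,dY/d\tau=F(Y)+\tau G(\tau,Y)$ has a unique smooth solution near $\tau=0$ with $Y(0)=Y_0$. It depends continuously on $Y_0$ subject to these conditions.
\end{theorem}

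Let $\ell$ be the dimension of the collapsing sphere, so $\ell=3$ for $\zeta$ and $\ell=n$ for $\gamma$. Define $\alpha,\beta,\kappa$ by
\[
b=te^{\beta},\qquad a=be^{-\alpha},\qquad c=s_1^{-1/2}e^{\kappa}\ \text{ for }\zeta,\qquad c=be^{\kappa}\ \text{ for }\gamma.
\]

\begin{proposition}\label{prop_local}
For $s$ as in Theorem \ref{thm_1} or \ref{thm_2}, equations \eqref{eqn_tangential} and \eqref{eqn_potential} have a unique local solution in which $\alpha,\kappa,f,\beta$ are smooth functions of $t^2$ vanishing at $0$, with $\alpha=s_2t^2+O(t^4)$ and, for $\gamma$, with $\kappa=s_1t^2+O(t^4)$. It depends continuously on $s$, and $(g,f)$ extends smoothly over the singular orbit. If $s_2=0$ then $a\equiv b$, and if $s_1=0$ then $b\equiv c$.
\end{proposition}
\begin{proof}
Let $D=t\frac{d}{dt}$ and $U=(\alpha,\kappa,f,\beta)$. Then
\[
t^2\Delta_f=D^2+(t\xi-1)D,\qquad t\xi=\ell+\ell D\beta-D\alpha+4mD\kappa-Df.
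\]
By \eqref{eqn_q}--\eqref{eqn_B}, up to terms of second order in $(t^2,U,DU)$ the equations read
\begin{equation}\label{eqn_linear}
\begin{aligned}
(D-2)(D+\ell+1)\alpha&=0,\\
(D-2)(D+\ell+1)\kappa&=0&&\text{for }\gamma,\\
D(D+2)\kappa&=\big((4m+8)s_1+\tfrac{\epsilon}{2}\big)t^2&&\text{for }\zeta,\\
D(D+\ell-1)f&=-s_4t^2,\\
(D+1)(D+2\ell-2)\beta&=\text{linear in }t^2,\alpha,\kappa,f,D\alpha,D\kappa,Df.
\end{aligned}
\end{equation}
Write this as $P(D)U=t^2B$. The matrix $P$ is triangular, and all roots of $\det P$ are real and at most $2$. Put $\tau=t^2$ and $U=\tau V$. The full system becomes
\[
P(D+2)V=B+\tau\,\tilde G(\tau,V,DV,s),\qquad D=2\tau\frac{d}{d\tau},
\]
with $\tilde G$ smooth. This has the form required in Theorem \ref{thm_singular} for $Y=(V,DV,s)$, where $s$ is adjoined as a constant unknown. The eigenvalues of $dF$ are $0$ and the roots $z$ of $\det P(2z+2)$, so none is positive. The condition $F(Y_0)=0$ says that $DV(0)=0$ and $P(2)V(0)=B$. By \eqref{eqn_linear}, this leaves the $\alpha$-entry of $V(0)$ free, as well as the $\kappa$-entry for $\gamma$, and it determines the other entries. Existence, uniqueness and continuity follow. By \eqref{eqn_A} and \eqref{eqn_B}, the $\alpha$-equation is solved by $\alpha=0$, and the $\kappa$-equation for $\gamma$ by $\kappa=0$. Uniqueness therefore gives the last assertion.

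For smoothness, view $\mathbb{HP}^{m+1}\backslash\{*\}$ as a quaternionic line bundle over $\mathbb{HP}^m$, with the smooth connection metric $g_0=dt^2+t^2(Q_1+Q_2)+s_1^{-1}Q_3$. On $\mathbb{H}^{m+1}$, let $g_0$ be the flat metric. In both cases $t^2$ is smooth. So are $t^4Q_1$ and $t^4Q_2$, which are sums of squares of the $g_0$-duals of the vector fields $p\mathbf{i},p\mathbf{j},p\mathbf{k}$. For $\zeta$ the tensor $Q_3$ is smooth, and for $\gamma$ so is $t^4Q_3=t^2g_0-(t\,dt)^2-t^4Q_1-t^4Q_2$. Finally, $g-g_0$ is a combination of these tensors whose coefficients are smooth in $t^2$.
\end{proof}

Replacing $g$ by $g/\lambda$ multiplies $s$ by $\lambda$, so $s\in\mathbb{S}^3$ just fixes the scale. Also $\ddot f(0)=-s_4/(\ell+1)<0$ by \eqref{eqn_linear}. From now on, $(0,T)$ is the maximal interval of the solution.

\begin{proposition}\label{prop_normal}
Equation \eqref{eqn_normal} holds, so $(g,f)$ is a Ricci soliton. Moreover,
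\begin{equation}\label{eqn_conservation}
\xi^2=|L|^2+R+\frac{n-1}{2}\epsilon+s_4-\epsilon f.
\end{equation}
\end{proposition}
\begin{proof}
Let $E=\dot\xi+|L|^2-\frac{\epsilon}{2}$. Substituting \eqref{eqn_tangential} and \eqref{eqn_potential} into $\dot\xi=\sum d_i\dot L_i-\ddot f$ shows that $E$ is the right side of \eqref{eqn_conservation} minus the left. Differentiating that expression gives
\[
\dot E=\epsilon\xi-2\xi|L|^2-2\xi\dot\xi=-2\xi E.
\]
Thus $\rho^2E$ is constant. As $t\to0$ we have $\rho=O(t^3)$ and $E=O(t^{-2})$, so $E=0$.
\end{proof}

\section{Completeness}\label{sec_existence}
We repeatedly use that $\rho\dot\phi$ is non-decreasing wherever $\Delta_f\phi\geq0$.

\begin{proposition}\label{prop_monotone}
The function $u=-\dot f$ is positive and increasing on $(0,T)$. If $s_2>0$, then $x<1$ and $x$ is decreasing. In all cases $x\leq1$ and $L_1\leq L_2$.
\end{proposition}
\begin{proof}
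Differentiating \eqref{eqn_potential} and using \eqref{eqn_normal}, we get $\Delta_fu=(\frac{\epsilon}{2}+|L|^2)u$. By \eqref{eqn_A}, $\Delta_f\alpha=r_2-r_1$ has the sign of $\alpha$. Let $\phi=u$, or let $\phi=\alpha$ if $s_2>0$. Then $\phi,\dot\phi>0$ for small $t$, and $\rho\dot\phi$ cannot decrease while $\phi>0$. Hence $\phi$ and $\dot\phi$ stay positive. It remains to recall that $x=e^{-2\alpha}$, and that $x\equiv1$ if $s_2=0$.
\end{proof}

Since $x\leq1$, every $r_i$ is positive wherever $y\leq1$. Also $\rho L_i\to0$ as $t\to0$. So \eqref{eqn_tangential} gives
\begin{equation}\label{eqn_Lpositive}
y\leq1\text{ on }(0,t_1]\quad\Longrightarrow\quad L_1,L_2,L_3>0\text{ on }(0,t_1].
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem_key}
If $s_1>0$, then $w=c^2-b^2$ satisfies $w>0$ and $\dot w>0$ on $(0,T)$.
\end{lemma}
\begin{proof}
Both inequalities hold for small $t$. Indeed, $w=2s_1t^4+O(t^6)$ for $\gamma$, while for $\zeta$ the third line of \eqref{eqn_linear} gives
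\[
w=\frac{1}{s_1}+\Big(m+1+\frac{\epsilon}{8s_1}\Big)t^2+O(t^4).
\]
Suppose that $\dot w$ has a first zero $t_1>0$. On $(0,t_1]$ we then have $y<1$, so all $L_i$ are positive. There $\dot w\geq0$ says that $L_3\geq yL_2$. Since $u>0$, it follows that $\xi-L_2\geq(1+4my)L_2$. Hence \eqref{eqn_tangential} yields
\[
b\ddot b=q_2+\frac{\epsilon}{2}b^2-(\xi-L_2)b\dot b\leq4+4my+\frac{\epsilon}{2}b^2-(1+4my)\dot b^2.
\]
The function $h=\dot b^2-4-\frac{\epsilon}{4}b^2$ therefore satisfies
\begin{equation}\label{eqn_h}
\dot h=2L_2\Big(b\ddot b-\frac{\epsilon}{4}b^2\Big)\leq2L_2\big(-h+4my(1-\dot b^2)\big).
\end{equation}
At a zero of $h$ we have $\dot b^2\geq4$, and so $\dot h<0$. As $h(0)=-3$, we conclude that $h(t_1)<0$.

Next, \eqref{eqn_tangential} gives $\Delta_f(a_i^2)=2q_i+\epsilon a_i^2+4\dot a_i^2$. At $t_1$ we have $\Delta_fw=\ddot w$ and $\dot c^2=y\dot b^2$. By \eqref{eqn_C} and $h(t_1)<0$, at this point
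\begin{equation}\label{eqn_w}
\ddot w=(1-y)\big(8+4x+8m(1+y)+\epsilon c^2-4\dot b^2\big)>(1-y)(8m-8+\epsilon w)\geq0.
\end{equation}
This is impossible at the first zero of $\dot w$.
\end{proof}

\begin{lemma}\label{lem_complete}
We have $T=\infty$, and $g$ is complete. Moreover, $0<x,y\leq1$ and $r_i,L_i>0$ for all $t>0$.
\end{lemma}
\begin{proof}
If $s_1=0$ then $y\equiv1$, and otherwise $y<1$ by Lemma \ref{lem_key}. So $r_i,L_i>0$ by \eqref{eqn_Lpositive}. Each $L_i$ and $u$ now lies between $0$ and $\xi=\sum d_iL_i+u$, and $\dot\xi\leq\frac{\epsilon}{2}$. If $T$ were finite, then $\log a_i$, $f$ and their first derivatives would be bounded on $[T/2,T)$, and the solution would extend. Thus $T=\infty$. Since $t$ is the distance to the compact singular orbit, $g$ is complete.
\end{proof}

\section{Asymptotics}\label{sec_asymptotics}
In this section limits are taken as $t\to\infty$, and $\delta$ denotes a positive constant that may change from line to line. Note that $\xi>u\geq u(1)>0$ for $t\geq1$.

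\begin{lemma}\label{lem_lhopital}
Suppose that $\dot p+\omega p=q$, where $\omega\geq\delta$ for large $t$. Then for every $k\geq0$,
\[
\liminf\frac{t^kq}{\omega}\leq\liminf t^kp\leq\limsup t^kp\leq\limsup\frac{t^kq}{\omega}.
\]
\end{lemma}
\begin{proof}
Let $\dot\Omega=\omega$, and apply l'H\^opital's rule for upper and lower limits to $pe^{\Omega}/(t^{-k}e^{\Omega})$. The denominator eventually increases to infinity. The ratio of the derivatives is $t^kq/(\omega-k/t)$, and $(\omega-k/t)/\omega\to1$.
\end{proof}

\subsection{Steady solitons}
Let $\epsilon=0$. By \eqref{eqn_normal}, $\xi$ decreases to a limit $\sigma\geq u(1)>0$. We first show that the orbits approximately follow a backward Ricci flow. For the exact flow on these spheres, see \cite{Sbi20}.

\begin{proposition}\label{prop_flow}
The ratios $b^2/t$ and $c^2/t$ eventually lie between positive constants, and
\begin{equation}\label{eqn_flow}
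\frac{d}{dt}a_i^2=\frac{2}{\sigma}q_i(x,y)+o(1),\qquad i=1,2,3.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eqn_tangential}, $p_i=a_i\dot a_i$ satisfies
\[
\dot p_i+(\xi-2L_i)p_i=q_i.
\]
For $i=2,3$ and $t\geq1$ we have $u(1)\leq\xi-2L_i\leq\xi(1)$ and $2\leq q_i\leq4m+8$. By Lemma \ref{lem_lhopital}, $p_2$ and $p_3$ eventually lie between positive constants. This proves the first claim. Since $L_1\leq L_2$ and $p_1\leq p_2$, all $L_i$ tend to $0$ and all $p_i$ are bounded. Hence $\dot x$, $\dot y$ and $\dot q_i$ tend to $0$, and
\[
\Big(\frac{d}{dt}+\sigma\Big)(\sigma p_i-q_i)=\sigma(\sigma-\xi+2L_i)p_i-\dot q_i\longrightarrow0.
\]
Lemma \ref{lem_lhopital} gives $\sigma p_i-q_i\to0$, which is \eqref{eqn_flow}.
\end{proof}

\begin{proposition}\label{prop_limits}
The limits $\mu=\lim x$ and $\nu=\lim y$ exist, and
\[
\mu=\begin{cases}1&\text{if }s_2=0,\\0&\text{if }s_2>0,\end{cases}\qquad\qquad
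\nu=\begin{cases}1&\text{if }s_1=0,\\ \dfrac{2-\mu}{2m+2+\mu}&\text{if }s_1>0.\end{cases}
\]
\end{proposition}
\begin{proof}
The limit $\mu$ exists by Proposition \ref{prop_monotone}, and $\mu<1$ exactly when $s_2>0$. From \eqref{eqn_flow} and \eqref{eqn_A},
\[
b^2\dot x=-\frac{8}{\sigma}x(1-x)(1+my^2)+o(1).
\]
If $0<\mu<1$, then eventually $\dot x\leq-\delta/t$, which is absurd. This determines $\mu$.

If $s_1=0$ then $y\equiv1$, so let $s_1>0$. We claim that $y$ does not tend to $1$. Suppose it does. By \eqref{eqn_B}, $\Delta_f\log y=2(r_2-r_3)$ is eventually negative, so $\rho\dot y/y$ is bounded above for large $t$. Since $\xi\geq\sigma$, we have $\rho\geq\delta e^{\sigma t}$ for $t\geq1$. Hence
\[
0<1-y\leq-\log y=\int_t^\infty\frac{\dot y}{y}=O(e^{-\sigma t}).
\]
As $c^2=O(t)$, this gives $w=c^2(1-y)\to0$, contradicting Lemma \ref{lem_key}.

Put $y_*=(2-\mu)/(2m+2+\mu)$. By \eqref{eqn_flow} and \eqref{eqn_B}, there is a constant $K>0$ with
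\[
c^2\dot y=K(1-y)(y_*-y)+o(1).
\]
Choose $y_1\in(y_*,1)$ with $y_1>\liminf y$. For large $t$ we have $\dot y<0$ whenever $y=y_1$, so eventually $y<y_1$. Given $\eta>0$, it follows that for large $t$ we have $\dot y\leq-\delta/t$ whenever $y\geq y_*+\eta$, and $\dot y\geq\delta/t$ whenever $y\leq y_*-\eta$. Since $\int^\infty dt/t=\infty$, the function $y$ enters $[y_*-\eta,y_*+\eta]$ and stays there. Thus $y\to y_*$.
\end{proof}

\begin{lemma}\label{lem_steady}
The steady solitons have the asymptotics listed in Table \ref{tab_steady}.
\end{lemma}
\begin{proof}
By \eqref{eqn_flow}, $b^2/t\to\lambda=2q_2(\mu,\nu)/\sigma>0$. Hence $a^2/t\to\mu\lambda$ and $c^2/t\to\lambda/\nu$. In view of Proposition \ref{prop_limits}, it only remains to show that the increasing function $a$ is bounded when $\mu=0$. We apply Lemma \ref{lem_lhopital} twice to
\[
\dot L_1+\xi L_1=r_1=\frac{a^2}{b^4}(2+4my^2).
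\]
First, $tr_1=O(x)\to0$, so $tL_1\to0$ and $a=O(t^{1/4})$. Then $r_1=O(t^{-3/2})$, so $L_1=O(t^{-3/2})$. This is integrable, and $\log a$ is bounded.
\end{proof}

\subsection{Expanding solitons}
\begin{lemma}\label{lem_expanding}
If $\epsilon>0$, the soliton is AC.
\end{lemma}
\begin{proof}
Since $u\geq u(1)$ for $t\geq1$, we have $f\to-\infty$. As $R>0$, \eqref{eqn_conservation} gives $\xi\to\infty$. Each $r_i$ is $O(b^{-2})$ by \eqref{eqn_q}, and in particular is bounded. Apply Lemma \ref{lem_lhopital} to \eqref{eqn_tangential}. With $k=0$ it gives $L_i\to0$, so $\xi/t\to\frac{\epsilon}{2}$ by \eqref{eqn_normal}. With $k=1$ it then gives
\[
1\leq\liminf tL_i\leq\limsup tL_i<\infty.
\]
The lower bound implies that eventually $b^2\geq\delta t$, so $r_i=O(1/t)$. The upper bound and \eqref{eqn_normal} imply $\xi=\frac{\epsilon}{2}t+O(1)$. Therefore
\[
\Big(\frac{d}{dt}+\xi\Big)\Big(L_i-\frac1t\Big)=r_i+\frac{\epsilon}{2}-\frac{\xi}{t}+\frac{1}{t^2}=O(1/t).
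\]
Lemma \ref{lem_lhopital} with $k=2$ yields $L_i-1/t=O(t^{-2})$. Hence $\log(a_i/t)$ converges.
\end{proof}

Propositions \ref{prop_local} and \ref{prop_normal}, together with Lemmas \ref{lem_complete}, \ref{lem_steady} and \ref{lem_expanding}, prove Theorems \ref{thm_1} and \ref{thm_2}. Continuity in $s$ extends from small $t$ to every compact interval by ordinary ODE theory.

\section{The octonionic case}\label{sec_octonion}
On $\mathbb{O}^2$, take $g=dt^2+b^2Q_2+c^2Q_3$, where $Q_2$ and $Q_3$ are the vertical and horizontal parts of the round metric for $\mathbb{S}^{15}\to\mathbb{S}^8$. We drop $a$, $x$, $\alpha$ and $s_2$, and follow the proof for $\gamma$ with $(d_2,d_3)=(7,8)$, $\ell=n=15$ and $\rho=e^{-f}b^7c^8$. Now $q_2=6+8y^2$ and $q_3=28-14y$, so \eqref{eqn_B} and \eqref{eqn_C} become
\[
q_2-yq_3=(1-y)(6-22y),\qquad q_3-q_2=(1-y)(22+8y).
\]
The relevant lines of \eqref{eqn_linear} are unchanged. For smoothness, note that $t^4Q_3+(t\,dt)^2$ is a quarter of the pullback of the flat metric under the quadratic Hopf map $\mathbb{O}^2\to\mathbb{R}^9$.

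In Lemma \ref{lem_key} we have $\xi-L_2\geq(6+8y)L_2$ and $q_2\leq6+8y$. So \eqref{eqn_h} and \eqref{eqn_w} become
\[
\dot h\leq2L_2\big(-h-3+(5+8y)(1-\dot b^2)\big),\qquad
\ddot w=(1-y)(44+16y+\epsilon c^2-4\dot b^2)>0,
\]
and the conclusion is the same. Lemma \ref{lem_complete} and Section \ref{sec_asymptotics} then apply, with $6\leq q_i\leq28$ and $y_*=3/11$. Since $Q_2+\frac{11}{3}Q_3$ is the Bourguignon--Karcher metric, this proves Theorem \ref{thm_3}.

\begin{thebibliography}{BDGW13b}

\bibitem[App17]{App17}
A.~Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161.

\bibitem[Bry]{Bry}
R.~L.~Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, unpublished notes.

\bibitem[Buz11]{Buz11}
M.~Buzano, \emph{Initial value problem for cohomogeneity one gradient Ricci solitons}, J. Geom. Phys. \textbf{61} (2011), 1033--1044.

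\bibitem[BDGW13a]{BDGW1}
M.~Buzano, A.~S.~Dancer, M.~Gallaugher and M.~Wang, \emph{A family of steady Ricci solitons and Ricci-flat metrics}, arXiv:1309.6140.

\bibitem[BDGW13b]{BDGW2}
M.~Buzano, A.~S.~Dancer, M.~Gallaugher and M.~Wang, \emph{Non-K\"ahler expanding Ricci solitons II}, arXiv:1311.5097.

\bibitem[Cao96]{Cao96}
H.-D.~Cao, \emph{Existence of gradient K\"ahler--Ricci solitons}, Elliptic and parabolic methods in geometry, A K Peters, 1996, 1--16.

\bibitem[Cao97]{Cao97}
H.-D.~Cao, \emph{Limits of solutions to the K\"ahler--Ricci flow}, J. Differential Geom. \textbf{45} (1997), 257--272.

\bibitem[Chi21]{Chi21}
H.~Chi, \emph{Einstein metrics of cohomogeneity one with $\mathbb{S}^{4m+3}$ as principal orbit}, Comm. Math. Phys. \textbf{386} (2021), 1011--1049.

\bibitem[Chi24]{Chi24}
H.~Chi, \emph{Non-shrinking Ricci solitons of cohomogeneity one from the quaternionic Hopf fibration}, arXiv:2411.00581.

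\bibitem[DW09]{DW09}
A.~S.~Dancer and M.~Y.~Wang, \emph{Some new examples of non-K\"ahler Ricci solitons}, Math. Res. Lett. \textbf{16} (2009), 349--363.

\bibitem[DW11]{DW11}
A.~S.~Dancer and M.~Y.~Wang, \emph{On Ricci solitons of cohomogeneity one}, Ann. Global Anal. Geom. \textbf{39} (2011), 259--292.

\bibitem[DeW26]{DW26}
Y.~Deng and G.~Wang, \emph{Classification of cohomogeneity one steady gradient Ricci solitons in dimensions four and five}, arXiv:2611.08206.

\bibitem[EW00]{EW00}
J.-H.~Eschenburg and M.~Y.~Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem[FH17]{FH17}
L.~Foscolo and M.~Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. \textbf{185} (2017), 59--130.

\bibitem[Mal74]{Mal74}
B.~Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. \textbf{20} (1974), 147--176.

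\bibitem[Sbi20]{Sbi20}
S.~Sbiti, \emph{On the Ricci flow of homogeneous metrics on spheres}, arXiv:2006.02566.

\bibitem[Win17]{Win17}
M.~Wink, \emph{Cohomogeneity one Ricci solitons from Hopf fibrations}, arXiv:1706.09712.

\bibitem[Zil82]{Zil82}
W.~Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
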